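\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The numerical radius of a homomorphism]
{The numerical radius of a homomorphism\\ from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson, Paulsen and Woerdeman showed that a unital homomorphism of an
operator algebra with completely bounded norm $C$ has complete numerical
radius norm $\frac12(C+C^{-1})$. We obtain this from a single quadratic
identity, evaluated at two values of a parameter. The only other tool is the
Neumann series. The argument shortens the proof of Badea, Crouzeix and Klaja,
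and it also recovers their extensions of the formula.
\end{abstract}

\maketitle

\stepcounter{section}

In 2016, Davidson, Paulsen and Woerdeman \cite{DPW} found that the completely
bounded norm of a unital homomorphism determines exactly how large the
numerical radius can be on the images of the matrix unit balls. Their formula
explains the constant $\frac54$ in an inequality of Drury \cite{Drury}, and it
turns Crouzeix's theorem \cite{Crouzeix} into an estimate for the numerical
radius. In 2018, Badea, Crouzeix and Klaja \cite{BCK} gave a more elementary
proof, which showed that the formula holds for the ordinary norm as well.

The purpose of this note is to give a still simpler proof. It consists of
expanding the squares of two norms, and it yields the upper and lower bounds
together.

Let us fix the notation. Hilbert spaces are complex and nonzero, and a scalar
stands for the corresponding multiple of the identity. For
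$X\in\cl B(\cl H)$, put $\re X=\frac12(X+X^*)$ and
\[ w(X)=\sup\{|\ip{Xx,x}| : \|x\|=1\}. \]
A \emph{unital operator algebra} $\cl A$ is a closed subalgebra of some
$\cl B(\cl L)$ that contains the identity operator. (Passing to the closure
changes none of the norms below.) Thus
$\cl M_n(\cl A)\subset\cl B(\cl L^{(n)})$ is again a unital operator algebra.
For a bounded linear map $\Phi:\cl A\to\cl B(\cl H)$, let $\Phi^{(n)}$ be its
entrywise extension to $\cl M_n(\cl A)$, and set
\[
 \|\Phi\|_w=\sup_{\|a\|\le1}w(\Phi(a)),\quad
 \|\Phi\|_{cb}=\sup_{n\ge1}\|\Phi^{(n)}\|,\quad
 \|\Phi\|_{wcb}=\sup_{n\ge1}\|\Phi^{(n)}\|_w .
\]
The result to be proved is the following. Its second assertion is the main
theorem of \cite{DPW}, and its first is due to \cite{BCK}.

\medskip
\noindent{\bf Theorem 2.2.}
{\it Let $\Phi:\cl A\to\cl B(\cl H)$ be a bounded unital homomorphism of a
unital operator algebra. Then
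$\|\Phi\|_w=\frac12(\|\Phi\|+\|\Phi\|^{-1})$.
If $\Phi$ is completely bounded, then also
\[ \|\Phi\|_{wcb}=\tfrac12\big(\|\Phi\|_{cb}+\|\Phi\|_{cb}^{-1}\big). \]}

Before starting, we describe the earlier proofs and what is borrowed here.
In \cite{DPW}, the upper bound rests on Paulsen's similarity theorem
\cite{Paulsen} and Ando's formula for the numerical radius \cite{Ando}. The
lower bound comes from a separate computation with $2\times2$ block matrices.

The closest work, and the simplest earlier proof known to us, is \cite{BCK}.
There the norm bound and the numerical radius bound are each converted, by a
Cayley transform, into a condition on the real parts of functions with values
in an auxiliary disc. The two discs are then computed and matched by a
homothety. For operator algebras, von Neumann's inequality shows that the
composite of these three maps preserves the unit ball. We keep the strategy of
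\cite{BCK}, which is to move the unit ball by a disc automorphism and to treat
each matrix level separately. Indeed our automorphism is their composite, up
to a change of sign in the variable. The simplification is that one identity
for this map proves both that it preserves the ball and that it exchanges the
two bounds. The two Cayley transforms, the auxiliary discs, the homothety and
von Neumann's inequality are then no longer needed.

Clearing the denominator of a M\"obius transform and expanding is a familiar
device, and each half of Lemma~\ref{L:key} is classical in substance.
Schwenninger and de Vries \cite[Proposition~1]{SV}, following Caldwell,
Greenbaum and Li \cite{CGL}, use the same expansion for automorphisms near the
identity in order to study extremal vectors. A version with matrix parameters
appears in \cite[Lemma~3.1]{HV}.

\section{The main theorem}

The only computation is in the following lemma.

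\begin{lemma}\label{L:key}
Let $C>1$, and let $X$ and $Y$ be commuting operators on a Hilbert space with
\begin{equation}\label{E:pair}
 (C-X)(C-Y)=C^2-1 .
\end{equation}
Then
\begin{enumerate}
\item[(i)] $\|Y\|\le1$ if and only if $\|X\|\le1$;
\item[(ii)] $\|Y\|\le C$ if and only if $\re X\le\frac12(C+C^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:pair}, $C-X$ is invertible and $Y(C-X)=1-CX$. So for $t>0$, we
have $\|Y\|\le t$ exactly when
\begin{multline}\label{E:id}
 t^2\|(C-X)x\|^2-\|(1-CX)x\|^2\\
 =(C^2t^2-1)-2C(t^2-1)\re\ip{Xx,x}+(t^2-C^2)\|Xx\|^2
\end{multline}
is nonnegative for every unit vector $x$. At $t=1$ the middle term vanishes,
and at $t=C$ the last term vanishes. What remains is, respectively,
\[
 (C^2-1)\big(1-\|Xx\|^2\big)
 \quad\text{and}\quad
 (C^2-1)\big(C^2+1-2C\re\ip{Xx,x}\big). \qedhere
\]
\end{proof}

We use part (i) in the domain of the homomorphism and part (ii) in its range.

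\begin{thm}\label{T:main}
Let $\Phi:\cl A\to\cl B(\cl H)$ be a bounded unital homomorphism of a unital
operator algebra. Then $\|\Phi\|_w=\frac12(\|\Phi\|+\|\Phi\|^{-1})$.
If $\Phi$ is completely bounded, then also
\[ \|\Phi\|_{wcb}=\tfrac12\big(\|\Phi\|_{cb}+\|\Phi\|_{cb}^{-1}\big). \]
\end{thm}

\begin{proof}
Write $h(t)=\frac12(t+t^{-1})$, an increasing homeomorphism of $[1,\infty)$
onto itself, and let $\cl A_1$ be the closed unit ball of $\cl A$. Fix $C>1$.
For $a\in\cl A_1$, the Neumann series inverts $C-a$ in $\cl A$, so we may
define
\[ a'=C-(C^2-1)(C-a)^{-1}\in\cl A . \]
The commuting pair $a,a'$ satisfies \eqref{E:pair}. Hence $a'\in\cl A_1$ by
(i), and $a''=a$ because \eqref{E:pair} is symmetric. Thus $a\mapsto a'$
permutes $\cl A_1$. As $\Phi$ is a unital homomorphism, $\Phi(a)$ and
$\Phi(a')$ also commute and satisfy \eqref{E:pair}. So by (ii),
\begin{align*}
 \|\Phi\|\le C
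 &\iff \|\Phi(a')\|\le C \quad\text{for all } a\in\cl A_1\\
 &\iff \re\Phi(a)\le h(C) \quad\text{for all } a\in\cl A_1\\
 &\iff \|\Phi\|_w\le h(C),
\end{align*}
where the last step uses $e^{i\theta}\cl A_1=\cl A_1$. This holds for every
$C>1$, and both norms are at least $1$ since $\Phi(1)=1$. Therefore
$\|\Phi\|_w=h(\|\Phi\|)$.

Applying this to $\Phi^{(n)}$ gives $\|\Phi^{(n)}\|_w=h(\|\Phi^{(n)}\|)$.
Now take the supremum over $n$.
\end{proof}

\begin{remark}
The scalar case shows where the constant comes from. For $|z|\le1$ we have
$|z'|=C\,|z-C^{-1}|/|z-C|$, and the same formula makes sense for all $z\ne C$.
So $|z'|\le C$ says that $z$ is at least as close to $C^{-1}$ as to $C$. The
number $\frac12(C+C^{-1})$ is the midpoint of these two points.
\end{remark}

\begin{remark}
The hypothesis $\Phi(1)=1$, which is made in \cite[Theorem~2.3]{DPW}, cannot be
dropped. Take $\cl A=\bb C$ and $\Phi(\lambda)=\lambda P$, where
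$P=\left[\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right]$. Then
$\|\Phi\|_{cb}=\sqrt2$, whereas
$\|\Phi\|_{wcb}\ge\|\re P\|=\frac12(1+\sqrt2)>h(\sqrt2)$.
\end{remark}

\section{Consequences}

The results of this section are known, and we indicate how they follow from
the argument above. Let $K\subset\bb C$ be a compact set containing the
spectrum of $T\in\cl B(\cl H)$. One calls $K$ a \emph{$C$-spectral set} for $T$
if $\|f(T)\|\le C\|f\|_K$ for all rational $f$ with no poles in $K$, where
$\|f\|_K$ is the supremum norm. Replacing $\|f(T)\|$ by $w(f(T))$ defines a
\emph{$C$-numerical radius set}. The word \emph{complete} is added when the
bound holds for square matrices of such functions of every size.

\begin{thm}[\cite{DPW,BCK}]\label{T:spectral}
For $C\ge1$, the set $K$ is a (complete) $C$-spectral set for $T$ exactly when
it is a (complete) $\frac12(C+C^{-1})$-numerical radius set for $T$.
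\end{thm}

\begin{proof}
Since $\|X\|\le2w(X)$, either condition implies that $f\mapsto f(T)$ extends to
a bounded unital homomorphism $\Phi$ on the closure of the rational functions
in $\mathrm C(K)$. By Theorem~\ref{T:main}, $\|\Phi^{(n)}\|\le C$ if and only
if $\|\Phi^{(n)}\|_w\le h(C)$. Use this for $n=1$, or for all $n$.
\end{proof}

If $w(T)\le1$, then the closed unit disc is a complete $2$-spectral set for
$T$, by the theorems of Berger \cite{Berger} and Okubo and Ando \cite{OA}. This
gives the matrix form of Drury's inequality.

\begin{cor}[\cite{DPW}]
If $w(T)\le1$, then $w(F(T))\le\frac54\sup_{|z|\le1}\|F(z)\|$ for each matrix
polynomial $F$.
\end{cor}

Finally, identity \eqref{E:id} also gives the formula of \cite{BCK} for the
other operator radii. Let $\rho>1$. By \cite[Section~I.11]{SNF}, an operator
$X$ belongs to the class $C_\rho$ of Sz.-Nagy and Foia\c{s} if and only if
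\begin{equation}\label{E:rho}
 \rho-2(\rho-1)\re\ip{zXx,x}+(\rho-2)\|zXx\|^2\ge0
\end{equation}
for all $|z|\le1$ and all unit vectors $x$. The radius $w_\rho$ is determined
by the rule that, for $m>0$, $w_\rho(X)\le m$ if and only if $X/m\in C_\rho$.
In particular $w_2=w$ and $w_\rho(1)=1$.

\begin{cor}[{\cite[Theorem~3.2]{BCK}}]
Let $\Phi$ be as in Theorem~\ref{T:main}, and put
$M=\sup_{\|a\|\le1}w_\rho(\Phi(a))$. Then
\[ \rho M+(2-\rho)M^{-1}=\|\Phi\|+\|\Phi\|^{-1}. \]
\end{cor}

\begin{proof}
Given $t>1$, choose $C>1$ with $(\rho-1)(C-C^{-1})=t-t^{-1}$. Put
$d=t(C^2-1)$ and $m=(Ct+1)/(C+t)>1$. Then
\[
 (\rho-1)d=C(t^2-1),\qquad \rho dm=C^2t^2-1,\qquad (\rho-2)d/m=t^2-C^2 .
\]
So \eqref{E:id} is $dm$ times the left side of \eqref{E:rho} for $X/m$ and
$z=1$. Since $a\mapsto a'$ permutes $\cl A_1$, and $z\cl A_1\subset\cl A_1$ for
$|z|\le1$, we conclude that $\|\Phi\|\le t$ if and only if $M\le m$. The
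function $g(u)=\rho u+(2-\rho)u^{-1}$ increases strictly on $[1,\infty)$ from
$g(1)=2$, and the displayed equations give $g(m)=t+t^{-1}$. As $M\ge1$ and
$t>1$ is arbitrary, $g(M)=\|\Phi\|+\|\Phi\|^{-1}$.
\end{proof}

\end{document}
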